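\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kf}{k_{\rm F}}
\newcommand{\vf}{v_{\rm F}}
\newcommand{\ef}{\varepsilon_{\rm F}}
\newcommand{\Tf}{T_{\rm F}}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\Eb}{E_{\rm bind}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}

\title{Shear Viscosity and Pairing Anomalies in the Weak- and Strong-Coupling Limits of an Ultracold Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the temperature dependence of the shear viscosity $\eta$ at the two ends of the BCS-BEC crossover, where self-consistent $T$-matrix calculations have found a peak and a dip. In the BCS limit, we obtain a formula without adjustable parameters that holds on both sides of the superfluid transition temperature $\Tc$, including the critical and gapless regions. Above $\Tc$ and throughout the critical region, it states that $d\ln\eta/d\ln T+2$ is proportional to the specific-heat anomaly, with a coefficient that we evaluate exactly. The peak lies at $T_{\rm peak}/\Tc-1\simeq 848\,(\Tc/\Tf)^2/(\kf a_s)^4$, and its relative height is twice this number. In the BEC limit, we include atom-molecule and molecule-molecule scattering. The dip then lies at $T\simeq\Eb/[3\ln(1/\kf a_s)]$, where $\Eb$ is the molecular binding energy. Below it, $\eta$ rises only by a factor between 1.5 and 1.8, instead of growing exponentially.
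\end{abstract}

\section{Introduction}

A Feshbach resonance carries an ultracold Fermi gas continuously from a BCS (Bardeen-Cooper-Schrieffer) superfluid to a BEC (Bose-Einstein condensate) of molecules \cite{Giorgini}. Among the transport coefficients of this gas, the shear viscosity $\eta$ has been measured as a function of both temperature and interaction strength \cite{Thomas}. It is a direct probe of collisions, and it enters the lower bound on the viscosity-to-entropy ratio proposed by Kovtun, Son, and Starinets \cite{KSS}.

Kagamihara, Inotani, and Ohashi \cite{KIO} computed $\eta(T)$ across the crossover in the self-consistent $T$-matrix approximation (SCTMA), extending the unitary-gas calculation of Ref.~\cite{Enss}; see also Ref.~\cite{KO}. Besides a minimum slightly on the BEC side of unitarity, they found two anomalies caused by pairing. On the BCS side, $\eta$ has a peak above $\Tc$, which they associated with the pseudogap. On the BEC side, it has a dip at $T\sim\Eb$, followed by a rise proportional to $e^{\Eb/2T}$. These results involve an approximation without a small parameter and a numerical analytic continuation. The authors left open both the superfluid phase and the effect of collisions between molecules.

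On the BCS side, the suppression of $\eta$ by pairing fluctuations goes back to Emery \cite{Emery}. He predicted a $\sqrt{T-\Tc}$ term for liquid $^3$He, with a phenomenological cutoff and an approximate prefactor, and the suppression has since been observed \cite{Baten}. Later kinetic and diagrammatic studies \cite{BruunSmith,Gochan,LiaoGalitski,LinSauls} treat the fluctuations as Gaussian, and Ref.~\cite{Liao26} treats a narrow resonance perturbatively. Below $\Tc$, Pethick, Smith, and Bhattacharyya \cite{PSB} obtained a decrease of $\eta$ linear in the gap. The most accurate results for the dilute gas are those of Taillat and Kurkjian, for the normal phase \cite{TK25} and for the superfluid phase \cite{TK26}. The latter work joins a $T^{-2}$ law to a $\sqrt{\Tc-T}$ cusp. It explicitly excludes the critical region, and also the gapless region, in which the gap is smaller than the collision rate.

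In this paper, we determine both anomalies in limits that have a small parameter. Our main result, Eq.~(\ref{main}), gives $\eta$ in the whole neighborhood of $\Tc$ in the BCS limit. It fixes the position, height, and shape of the peak, and it covers the two regions excluded in Ref.~\cite{TK26}. It rests on a sum rule for the conversion of particles into holes, which does not require the pair field to be Gaussian or static. A consequence is a relation between $d\eta/dT$ and the specific heat. This is a viscous counterpart of the relation of Fisher and Langer \cite{FL} for the resistivity of magnets, here with a known coefficient. In the BEC limit, we supply the missing molecular collisions and bound $\eta$ from both sides.

Section~\ref{sec:form} sets up and solves the kinetic equation. Section~\ref{sec:res} presents the results in the two limits. Detailed calculations and error estimates are in the appendices. We use $\hbar=k_{\rm B}=1$ and unit volume.

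\section{Formulation}
\label{sec:form}

The model is that of Ref.~\cite{KIO}, with equal populations of the two pseudospin states:
\begin{equation}
H=\sum_{\bp,\sigma}\xi_{\bp}c^\dagger_{\bp\sigma}c_{\bp\sigma}
-U\sum_{\bp,\bp',\bq}c^\dagger_{\bp+\bq\uparrow}c^\dagger_{\bp'-\bq\downarrow}c_{\bp'\downarrow}c_{\bp\uparrow}.
\end{equation}
Here $\xi_{\bp}=p^2/2m-\mu$, and $U$ is eliminated in favor of the scattering length $a_s$. The density is $n=\kf^3/3\pi^2$, the Fermi energy is $\ef=\Tf=\kf^2/2m$, and the density of states per spin is $N_0=m\kf/2\pi^2$. A contact interaction does not contribute to the shear stress, so that
\begin{equation}
\Pi_{xy}=\sum_{\bp,\sigma}X_{\bp}c^\dagger_{\bp\sigma}c_{\bp\sigma},\qquad X_{\bp}=\frac{p_xp_y}{m}.
\end{equation}

The rest of this section concerns the BCS limit. We define
\begin{equation}
g=\kf|a_s|\ll1,\qquad \theta=\frac{\Tc}{\Tf}\simeq0.277\,e^{-\pi/2g},\qquad
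\epsilon=\frac{\theta}{g^2},\qquad t=\frac{T}{\Tc}-1,
\end{equation}
where the value of $\theta$ is that of Gor'kov and Melik-Barkhudarov \cite{GMB}. Both $\theta$ and $\epsilon$ are exponentially small. The collision rate of a quasiparticle on the Fermi surface is
\begin{equation}
\tau_0^{-1}=2\pi m a_s^2T^2,\qquad\text{so that}\qquad (\Tc\tau_0)^{-1}=\pi g^2\theta\ll1\quad\text{at }\Tc .
\label{tau0}
\end{equation}

We first recall the result without pairing fluctuations. A shear flow changes the occupation numbers by $-(\partial_yu_x)\,\delta n_{\bp}$. The Boltzmann equation is $I[\delta n]=(-f')X_{\bp}$, where $f(\xi)$ is the Fermi function and $I$ is the linearized collision operator. Its solution has the form $\delta n^0_{\bp}=(-f')X_{\bp}\tau(\xi_{\bp})$, and $\eta=2\sum_{\bp}X_{\bp}\delta n_{\bp}$. We need two numbers from this solution,
\begin{equation}
R=\frac{1}{\tau_0}\int d\xi\,(-f')\,\tau(\xi)=1.01186,\qquad
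S=\frac{\tau(0)}{\tau_0}=1.19215 .
\label{RS}
\end{equation}
Appendix~\ref{app:A} obtains them exactly by the method of Ref.~\cite{BS}. The Fermi-surface average of $X^2$ satisfies $2N_0\overline{X^2}=n\kf^2/5m$, which gives the known Fermi-liquid viscosity
\begin{equation}
\eta_{\rm FL}=\frac{n\kf^2}{5m}R\tau_0=\frac{2R}{5\pi}\,\frac{n}{g^2}\left(\frac{\Tf}{T}\right)^2 .
\label{etaFL}
\end{equation}

For $|t|\ll1$, the Cooper channel becomes singular at small pair momentum $q$. We represent the modes with $q<q_{\rm c}$ by a pair field $\Delta(\bm r,s)$, where $s$ denotes time. The cutoff $q_{\rm c}$ is a small fixed fraction of $1/\ell_0$, with
\begin{equation}
\ell_0^2=\frac{7\zeta(3)\vf^2}{48\pi^2\Tc^2}.
\end{equation}
These modes relax at rates much less than $T$, so they are classical. Their equal-time distribution is governed by the Ginzburg-Landau functional \cite{LV}
\begin{equation}
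F[\Delta]=N_0\int d\bm r\left[t|\Delta|^2+\ell_0^2|\nabla\Delta|^2+\frac{7\zeta(3)}{16\pi^2\Tc^2}|\Delta|^4\right],
\label{GL}
\end{equation}
with the fluctuation shift of $\Tc$ absorbed into $t$. We keep the quartic term, which dominates in the critical region $|t|\lesssim\theta^4$. All other interaction processes remain in $I$.

In this field, the deviation $\varrho$ of the Nambu density matrix from equilibrium obeys the matrix kinetic equation \cite{BMN}
\begin{equation}
\partial_s\varrho+i[h,\varrho]=(-f')XZ-I[\varrho],\qquad
h=\begin{pmatrix}\xi&\Delta\\ \Delta^*&-\xi\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\label{kin}
\end{equation}
The direct dependence of the right-hand side on $\Delta$ is negligible (Appendix~\ref{app:B}). We solve Eq.~(\ref{kin}) in three steps.

The first step removes the vertex corrections due to ordinary collisions. Let $\langle\cdots\rangle$ be the average over the pair field, and define
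\begin{equation}
\delta n_{\bp}=\tfrac12\langle{\rm tr}\,Z\varrho_{\bp\bp}\rangle,\qquad
A_{\bp}=\tfrac12\langle{\rm tr}\,Z\,i[h,\varrho]_{\bp\bp}\rangle .
\end{equation}
In the stationary state, Eq.~(\ref{kin}) gives $I[\delta n]=(-f')X-A$. The operator $I$ is symmetric in the scalar product with weight $1/(-f')$. Therefore
\begin{equation}
\eta=2\sum_{\bp}\frac{\delta n_{\bp}\,I[\delta n^0]_{\bp}}{-f'}
=2\sum_{\bp}\frac{\delta n^0_{\bp}\,I[\delta n]_{\bp}}{-f'}
=\eta_{\rm FL}-2\sum_{\bp}X_{\bp}\,\tau(\xi_{\bp})A_{\bp}.
\label{recip}
\end{equation}

The second step evaluates $A_{\bp}$. The slow field mixes particles and holes only in a window $|\xi|\ll T$, and it does not change the direction of $\bp$. Ordinary collisions transfer energies of order $T$. Inside the window, $I$ therefore consists of a loss term $\varrho/\tau_0$ and a gain term that is independent of $\xi$ and is fed by states outside the window. Write the sum of the driving and gain terms as $GZ$. Its value follows from the unperturbed solution:
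\begin{equation}
G=\frac{\delta n^0(\xi=0)}{\tau_0}=\frac{SX}{4T}.
\end{equation}
Equation~(\ref{kin}) now integrates to
\begin{equation}
\varrho=G\int_0^\infty ds\,e^{-s/\tau_0}\,\mathcal U(s)\,Z\,\mathcal U^\dagger(s),
\end{equation}
where $\mathcal U(s)$ is the unitary evolution generated by $h$ during the preceding time $s$. Let $P(\xi,s)$ be the averaged probability that this evolution converts a particle into a hole or conversely (Andreev conversion). By unitarity, $\frac12\langle{\rm tr}\,Z(\mathcal UZ\mathcal U^\dagger)_{\bp\bp}\rangle=1-2P$. Hence
\begin{equation}
A_{\bp}=G-\frac{\delta n_{\bp}}{\tau_0}=\frac{2G}{\tau_0}\int_0^\infty ds\,e^{-s/\tau_0}P(\xi_{\bp},s).
\end{equation}
Inserting this in Eq.~(\ref{recip}), with $\tau(\xi)=S\tau_0$ in the window, we obtain
\begin{equation}
\eta=\eta_{\rm FL}\left[1-\frac{\pi S^2}{2R}\,\frac{\tau_0\mathcal D}{T}\right],\qquad
\mathcal D=\frac{1}{\pi\tau_0^2}\int_0^\infty ds\,e^{-s/\tau_0}\int d\xi\,P(\xi,s).
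\label{etaD}
\end{equation}

The third step evaluates $\mathcal D$. To second order in the field,
\begin{equation}
P(\xi,s)=\sum_{\bq}\left\langle\left|\int_0^s ds'\,\Delta_{\bq}(s')\,e^{i(2\xi+\bm v_{\rm F}\cdot\bq)s'}\right|^2\right\rangle .
\end{equation}
Since $\int d\xi\,e^{2i\xi(s'-s'')}=\pi\delta(s'-s'')$, we find the sum rule
\begin{equation}
\int d\xi\,P(\xi,s)=\pi s\,\langle|\Delta|^2\rangle,\qquad\text{that is,}\qquad \mathcal D=\langle|\Delta|^2\rangle .
\label{sumrule}
\end{equation}
Only the local, equal-time mean square of the field appears. We have made no assumption about its statistics, its relaxation law, or the ratio of its correlation length to the mean free path. Higher orders in the fluctuations are smaller by $\epsilon$ times logarithms, even in the critical region (Appendix~\ref{app:B}).

Below $\Tc$, the order parameter $\Delta_0$ can exceed $1/\tau_0$, and it must then be kept to all orders. For a uniform field, $P=(\Delta_0/E)^2\sin^2Es$ with $E=(\xi^2+\Delta_0^2)^{1/2}$. This gives
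\begin{equation}
\mathcal D=\frac{1}{\pi\tau_0}\int d\xi\,\frac{2\Delta_0^2\tau_0^2}{1+4E^2\tau_0^2}
=\frac{\Delta_0^2}{\sqrt{1+4\Delta_0^2\tau_0^2}} .
\label{uniform}
\end{equation}
The same square root is familiar from charge-imbalance relaxation in superconductors \cite{SS}.

We close this section with the status of the derivation. It is an asymptotic expansion in the usual sense of many-body theory: the leading terms are calculated, and the omitted ones are estimated by power counting in Appendix~\ref{app:B}. We do not claim a mathematical construction of the Kubo limit. In the critical region, the limit $g\to0$ is taken at fixed $t/\theta^4$. Appendix~\ref{app:C} checks the coefficient in Eq.~(\ref{etaD}) by a separate calculation.

\section{Shear viscosity $\eta$ in the BCS and BEC limits of an ultracold Fermi gas}
\label{sec:res}

We begin with the BCS limit. Let $W(T)=\langle|\Delta|^2\rangle_T-\langle|\Delta|^2\rangle_{\Tc}$, whose leading behavior is independent of $q_{\rm c}$. Equation~(\ref{sumrule}) applies when $\Delta_0\tau_0\ll1$, that is, above $\Tc$ and for $-t\ll g^4\theta^2$. Equation~(\ref{uniform}) gives the change in $\mathcal D$ when $-t\gg\theta^4$, where $W=\Delta_0^2$. These ranges overlap because $\theta\ll g^2$. Combining them with $\eta_{\rm FL}\propto T^{-2}$, we obtain for $|t|\ll1$
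\begin{equation}
\boxed{\;\frac{\eta(T)}{\eta(\Tc)}=1-2t-\frac{\pi S^2}{2R}\,\frac{\tau_0}{\Tc}\,
\frac{W(T)}{\sqrt{1+4\Delta_0^2\tau_0^2}}\;}
\label{main}
\end{equation}
with $\pi S^2/2R=2.2063$, and with $\Delta_0=0$ above $\Tc$. Each temperature-dependent term has relative corrections $O(g)$ and $O(|t|^{1/2})$. The viscosity at the transition is finite:
\begin{equation}
\eta(\Tc)=0.1288\,\frac{n}{(\kf a_s)^2}\left(\frac{\Tf}{\Tc}\right)^2[1+O(g)] .
\end{equation}

The function $W$ is a thermodynamic quantity. The free energy $F_{\rm s}$ of the pair field satisfies $\partial F_{\rm s}/\partial t=N_0\langle|\Delta|^2\rangle$, by Eq.~(\ref{GL}). The specific-heat anomaly is therefore $c_{\rm s}=-(N_0/\Tc)\,dW/dt$. With the normal specific heat $c_{\rm n}=2\pi^2N_0\Tc/3$, Eq.~(\ref{main}) becomes, for $\Delta_0\tau_0\ll1$,
\begin{equation}
\frac{d\ln\eta}{d\ln T}=-2+\frac{\pi^2S^2}{3R}\,\frac{\Tf}{\Tc}\,\frac{1}{(\kf a_s)^2}\,\frac{c_{\rm s}(T)}{c_{\rm n}},
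\qquad\frac{\pi^2S^2}{3R}=4.621 .
\label{FLrel}
\end{equation}
An equivalent form uses Tan's contact \cite{Tan}, $C=-4\pi m\,\partial F/\partial a_s^{-1}$. Since $\partial t/\partial a_s^{-1}=-\pi/2\kf$, its anomalous part is $C_{\rm s}=m^2W$, and
\begin{equation}
\frac{n}{\eta(T)}=\frac{n}{\eta(\Tc)}\,(1+2t)+5\pi\frac{S^2}{R^2}\,\frac{\Tf}{\Tc}\,\frac{C_{\rm s}(T)}{\kf^4}.
\end{equation}
Here $C_{\rm s}$ excludes the smooth Fermi-liquid part of the contact.

We now follow $\eta$ as the temperature is lowered. For $\theta^4\ll t\ll1$, the fluctuations are Gaussian, and
\begin{equation}
W=\frac{\Tc}{N_0}\int\frac{d\bq}{(2\pi)^3}\left[\frac{1}{t+\ell_0^2q^2}-\frac{1}{\ell_0^2q^2}\right]
=-\frac{\Tc\sqrt t}{4\pi N_0\ell_0^3}.
\end{equation}
Equation~(\ref{main}) then takes the form
\begin{equation}
\frac{\eta(T)}{\eta(\Tc)}=1-2t+4\sqrt{t_{\rm peak}\,t},
\label{shape}
\end{equation}
where $\sqrt{t_{\rm peak}}=S^2\tau_0/(32RN_0\ell_0^3)$. The square root is of the type found by Emery \cite{Emery}. Equation~(\ref{shape}) has a single maximum, at
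\begin{equation}
t_{\rm peak}=\frac{T_{\rm peak}-\Tc}{\Tc}
=\left(\frac{\pi^4S^2}{64R}\right)^2\left(\frac{48}{7\zeta(3)}\right)^3\frac{\theta^2}{g^4}
\simeq\frac{848}{(\kf a_s)^4}\left(\frac{\Tc}{\Tf}\right)^2 .
\label{tpeak}
\end{equation}
This value satisfies $\theta^4\ll t_{\rm peak}\ll1$ as $g\to0$, so the calculation is consistent. The height of the peak obeys a relation with no microscopic constant,
\begin{equation}
\frac{\eta(T_{\rm peak})}{\eta(\Tc)}=1+2\,\frac{T_{\rm peak}-\Tc}{\Tc},
\label{height}
\end{equation}
and $\eta$ returns to the value $\eta(\Tc)$ at $t=4t_{\rm peak}$.

The peak found numerically in Ref.~\cite{KIO} thus survives at arbitrarily weak attraction, although its width and relative height become exponentially small. That work explained it qualitatively by the divergence of the scattering matrix at zero momentum and frequency. Equation~(\ref{sumrule}) shows that only the integrated weight $\langle|\Delta|^2\rangle$ matters, and this stays finite at $\Tc$. By Eq.~(\ref{FLrel}), the peak occurs where
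\begin{equation}
\frac{c_{\rm s}}{c_{\rm n}}=0.433\,(\kf a_s)^2\,\frac{\Tc}{\Tf}.
\end{equation}
This criterion does not refer to a dip in the density of states.

For $|t|\lesssim\theta^4$, the Gaussian form (\ref{shape}) fails, but Eq.~(\ref{FLrel}) remains valid. The specific heat is then that of the three-dimensional XY model, with exponent $\alpha\simeq-0.015$ \cite{XY}. The slope $d\eta/dT$ consequently has the $\lambda$ shape of the specific heat. The singular part of $\eta$ is proportional to $t|t|^{-\alpha}$, and its amplitude ratio above and below $\Tc$ is that of the specific heat. In particular, the square-root cusps on the two sides of $\Tc$ are rounded, and the slope at $\Tc$ is finite.

For $-t\gg\theta^4$, we have $W=\Delta_0^2=8\pi^2\Tc^2|t|/7\zeta(3)$. Equation~(\ref{main}) gives
\begin{equation}
\frac{\eta(T)}{\eta(\Tc)}=1-\frac{6.59}{g^2\theta}\,\frac{|t|}{\sqrt{1+|t|/t_0}},\qquad
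t_0=\frac{7\zeta(3)}{32}\,g^4\theta^2 .
\label{below}
\end{equation}
The decrease is linear in the gapless region $|t|\ll t_0$. For $|t|\gg t_0$, it becomes $1-(\pi S^2/4R)\Delta_0/\Tc=1-3.38\sqrt{|t|}$, which is the square-root law of Refs.~\cite{PSB,TK26}. Equation~(\ref{main}) thus connects the normal and superfluid kinetic theories through the interval in which neither applies.

The coefficient in Eq.~(\ref{tpeak}) is large. For example, it gives $t_{\rm peak}\simeq0.06$ at $(\kf a_s)^{-1}=-4$, and $t_{\rm peak}\simeq0.006$ at $(\kf a_s)^{-1}=-5$. The condition $t_{\rm peak}\ll1$ fails for $-1.5\lesssim(\kf a_s)^{-1}\lesssim-0.5$, where Ref.~\cite{KIO} reports the peak. Our formulas are therefore a limiting benchmark for such calculations, and should not be extrapolated to that range.

We next turn to the BEC limit, $0<\kf a_s\ll1$, with $\Eb=1/ma_s^2$. For $\Tf\ll T\ll\Eb$, the gas is a dilute classical mixture of atoms (density $n_{\rm a}$) and molecules (density $n_{\rm d}$), with $n=n_{\rm a}+2n_{\rm d}$. Chemical equilibrium requires $n_{\rm d}=n_{\rm a}^2(2\pi/mT)^{3/2}e^{\Eb/T}/\sqrt2$. In terms of $r=n_{\rm d}/n_{\rm a}$ and $L=\Eb/T$, this reads
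\begin{equation}
r(1+2r)=\frac{2}{3\sqrt\pi}\,(\kf a_s)^3L^{3/2}e^{L}.
\label{Saha}
\end{equation}
Dissociating collisions are exponentially rare in $L$, and three-body collisions are negligible at low density. Up to relative corrections $O(1/L)$, the elastic cross sections are constant and isotropic. They are fixed by the atom-molecule scattering length $a_{\rm ad}=1.179a_s$ \cite{STM} and the molecule-molecule scattering length $a_{\rm dd}=0.5986a_s$ \cite{add}. Hence
\begin{equation}
\eta=\eta_0(T)\,\mathcal F(r),\qquad \eta_0(T)=\frac{5\sqrt{mT}}{32\sqrt\pi\,a_s^2},
\end{equation}
with a universal function $\mathcal F$. Standard variational methods (Appendix~\ref{app:D}) enclose the exact solution of the Boltzmann equation as
\begin{equation}
F_{5/6}(r)\le\mathcal F(r)\le\frac{256}{75\pi}\,F_{4/5}(r),
\label{bounds}
\end{equation}
where
\begin{equation}
F_\kappa(r)=\frac{1+B+4A(2\kappa-1)+4A(1+\kappa)r+A(1+4\kappa)/r}
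{B+36\kappa A^2+4AB(1+\kappa)r+A(1+4\kappa)/r},
\label{Fk}
\end{equation}
\begin{equation}
A=\frac{2\sqrt3}{9}\left(\frac{a_{\rm ad}}{a_s}\right)^2=0.535,\qquad
B=2\sqrt2\left(\frac{a_{\rm dd}}{a_s}\right)^2=1.013 .
\end{equation}

If we set $B=0$, so that molecules do not collide with each other, then $\eta\propto r\propto e^{\Eb/2T}$ at large $r$. This recovers the SCTMA behavior of Ref.~\cite{KIO}. With the physical value of $B$, we have $F_\kappa(0)=1$ and $F_\kappa(\infty)=1/B=0.987$. The atomic and molecular gases thus have almost the same viscosity at a given temperature. The mixture is less viscous than either, because $a_{\rm ad}$ is large. The lower bound has its minimum $0.604$ near $r=0.78$, and the upper bound is below $0.658$ there. It follows that
\begin{equation}
0.604\le\min_r\mathcal F(r)\le0.658,
\end{equation}
and that the minimum lies in $0.3<r<1.9$, since the lower bound exceeds $0.658$ outside this interval.

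By Eq.~(\ref{Saha}), $r$ passes from small to large values when $L$ changes by $O(1)$ near $3\ln(1/\kf a_s)$. The factor $\eta_0(T)$ is asymptotically constant over this interval. Therefore $\eta(T)$ has a dip at
\begin{equation}
T^{\rm BEC}_{\rm dip}\simeq\frac{\Eb}{3\ln(1/\kf a_s)},
\label{dip}
\end{equation}
which is parametrically below $\Eb$. On further cooling, $\mathcal F$ saturates and $\eta$ decreases as $\sqrt T$, so the dip is followed by a maximum. Equation~(\ref{bounds}) gives $\mathcal F(\infty)\ge1/B$, and $\mathcal F\le256/(75\pi B)$ for $r>0.3$. As $\kf a_s\to0$, we conclude that
\begin{equation}
1.5\le\frac{\eta_{\rm max}}{\eta(T^{\rm BEC}_{\rm dip})}\le1.8 .
\label{ratio}
\end{equation}
These limits are approached only logarithmically. At still lower temperatures, $T\sim\Tf$, the problem reduces to that of a dilute Bose gas \cite{Bose} with scattering length $a_{\rm dd}$. At fixed $T/\Tf$ above the transition, $\eta/n$ then grows as $(\kf a_s)^{-2}$, and not exponentially.

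\section{Summary}

We have determined the two pairing anomalies of the shear viscosity in the limits where they can be calculated with a small parameter.

In the BCS limit, slow pairing fluctuations reduce $\eta$ in proportion to the local mean square of the pair field. This leads to Eq.~(\ref{main}), which holds through the Gaussian, critical, and gapless regions. It implies the viscosity--specific-heat relation (\ref{FLrel}), the position (\ref{tpeak}) and height (\ref{height}) of the peak, and the crossover (\ref{below}) into the superfluid phase.

In the BEC limit, the dip occurs at the dissociation temperature (\ref{dip}) and is caused by atom-molecule scattering. Collisions between molecules remove the exponential rise found in SCTMA, leaving the bounded ratio (\ref{ratio}).

Some problems remain. Our expansions do not reach unitarity, and they say nothing about the position of the viscosity minimum there. Extending the results near $\Tc$ to experimental couplings would require summing all orders in $\epsilon$. The effective-range corrections on the BEC side, which are of order $T/\Eb$, would also be needed for a comparison with experiment.

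\appendix

\section{Evaluation of $\tau_0$, $R$, and $S$}
\label{app:A}

To leading order, only opposite spins collide, with amplitude $4\pi a_s/m$. For $\bp_1+\bp_2\to\bp_3+\bp_4$ near the Fermi surface,
\begin{equation}
\sum_{\bp_3}\delta(\xi_3)\delta(\xi_4)=\frac{m^2}{4\pi^2|\bp_1+\bp_2|}.
\end{equation}
The average of $1/|\bp_1+\bp_2|$ over directions is $1/\kf$. The energy integrals give $(\pi^2T^2+\xi^2)/2$. The golden rule then gives the rate $(2ma_s^2/\pi)(\pi^2T^2+\xi^2)$, and hence Eq.~(\ref{tau0}).

With this weight, $\cos(\vartheta_{12}/2)$, $\sin(\vartheta_{13}/2)$, and $\sin(\vartheta_{14}/2)$ are each uniform on $[0,1]$, where $\vartheta_{ij}$ is the angle between $\bp_i$ and $\bp_j$. Each average of $P_2(\cos\vartheta_{1j})$ therefore equals $1/5$. The gain term involves the combination
\begin{equation}
\lambda=\overline{P_2(\cos\vartheta_{13})+P_2(\cos\vartheta_{14})-P_2(\cos\vartheta_{12})}=\tfrac15 .
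\end{equation}
Set $x=\xi/T$ and $\tau(\xi)=\tau_0\cosh(x/2)\,\varphi(x)$. The Boltzmann equation takes the standard form \cite{BS}
\begin{equation}
(\pi^2+x^2)\varphi(x)-\lambda\int dy\,\frac{x-y}{\sinh[(x-y)/2]}\,\varphi(y)=\frac{\pi^2}{\cosh(x/2)} .
\end{equation}
Its Fourier transform, with $2\pi\chi(u)=\int dx\,e^{-iux/\pi}\varphi(x)$, is
\begin{equation}
(1-\partial_u^2-2\lambda\,{\rm sech}^2u)\chi={\rm sech}\,u,\qquad
R=\frac12\int du\,\chi\,{\rm sech}\,u,\qquad S=\frac1\pi\int du\,\chi .
\label{ode}
\end{equation}

The functions $\phi_l={\rm sech}\,u\,P_l'(\tanh u)$ obey $(1-\partial_u^2)\phi_l=l(l+1)\,{\rm sech}^2u\,\phi_l$. They are orthogonal with weight ${\rm sech}^2u$, and their squared norms are $2l(l+1)/(2l+1)$. Also, $\int du\,\phi_l\,{\rm sech}\,u$ equals 2 for odd $l$ and 0 for even $l$. Thus
\begin{equation}
\chi=\sum_{l\ \rm odd}c_l\phi_l,\qquad c_l=\frac{2l+1}{l(l+1)[l(l+1)-2\lambda]},\qquad R=\sum_{l\ \rm odd}c_l .
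\end{equation}

To evaluate $S$, we use three Legendre identities:
\begin{equation}
P'_{2j+1}=\sum_{i=0}^j(4i+1)P_{2i},\quad
\int_{-1}^1\frac{P_{2i}(z)\,dz}{\sqrt{1-z^2}}=\pi P_{2i}(0)^2,\quad
\sum_{i=0}^j(4i+1)P_{2i}(0)^2=P'_{2j+1}(0)^2 .
\end{equation}
They give $\int du\,\phi_l=\pi\phi_l(0)^2$ for odd $l$, so that $S=\sum_{l\ \rm odd}c_l\phi_l(0)^2$. This is twice the eigenfunction expansion of the Green's function of Eq.~(\ref{ode}) at $u=u'=0$. Hence $S=-\psi(0)/\psi'(0)$, where $\psi=P_\nu^{-1}(\tanh u)$ is the homogeneous solution that decays as $u\to+\infty$, and $\nu(\nu+1)=2\lambda$. The values of the Legendre function and its derivative at the origin give
\begin{equation}
S=\frac{\Gamma(1+\frac\nu2)\,\Gamma(\frac{1-\nu}2)}{2\,\Gamma(\frac{3+\nu}2)\,\Gamma(1-\frac\nu2)},\qquad
\nu=\frac{\sqrt{13/5}-1}{2}.
\end{equation}
At $\lambda=0$, one has $R=\pi^2/12$ and $S=1$. Subtracting these values gives rapidly convergent series. For $\lambda=1/5$,
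\begin{align}
R&=\tfrac{\pi^2}{12}+\tfrac25\,(0.468750+0.004191+0.000413+0.000086+\cdots),\nonumber\\
S&=1+\tfrac25\,(0.468750+0.009429+0.001452+0.000412+\cdots),
\end{align}
which sum to the values in Eq.~(\ref{RS}). Keeping only a constant $\tau(\xi)$ in the variational principle would give $R=15/16$, the value underlying the low-temperature formula quoted in Ref.~\cite{KIO}.

\section{Terms omitted from Eq.~(\ref{main})}
\label{app:B}

We estimate contributions to $\partial_t\ln\eta$. They are to be compared with the two retained terms, which are $-2$ and a term of order $(\tau_0/T)\,\partial_t\mathcal D$. We use $\tau_0/(N_0\ell_0^3)\sim\epsilon$ and $\langle|\Delta_{\bq}|^2\rangle\lesssim T/(N_0\ell_0^2q^2)$.

(i) {\it Pair modes with $q>q_{\rm c}$.} For $q\sim1/\ell_0$, the scattering amplitude is $O(1/N_0)$ instead of $O(g/N_0)$. These collisions occupy a fraction $O(\theta)$ of the phase space. They change the rate by a relative amount $O(\epsilon)$, which is smooth at $t=0$. Larger $q$ contributes to the $O(g)$ corrections of $\tau_0$ and $\lambda$.

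(ii) {\it Width of the window.} A mode $\bq$ acts on energies $|\xi|\lesssim\vf q+1/\tau_0$, and it fluctuates at frequencies of order $T(|t|+\ell_0^2q^2)$. We treated it classically, and we replaced the even functions $G(\xi)$ and $\tau(\xi)$ by their values at $\xi=0$. The relative error in its weight is $O(|t|+\ell_0^2q^2+1/T\tau_0)$. The last term is a small multiple of the retained contribution. The other two add
\begin{equation}
\frac{\tau_0}{T}\sum_{q<q_{\rm c}}(|t|+\ell_0^2q^2)\,\bigl|\partial_t\langle|\Delta_{\bq}|^2\rangle\bigr|=O(\epsilon).
\end{equation}
For the uniform field, the relative error is $O(\Delta_0/T)$. The change of the gain term $G$ itself is of relative order $\tau_0\mathcal D/T\ll1$, and it affects $\eta$ only at second order in this quantity.

(iii) {\it Dependence of the driving and collision terms on $\Delta$.} This dependence enters through functions of energy that vary on the scale $T$. Gauge invariance requires two powers of the field in $\eta$, so the relative change is $O(\langle|\Delta|^2\rangle/T^2)$. This is smaller than the retained term by $1/T\tau_0$. Similarly, the off-diagonal part of $\varrho$ has the energy integral $O(\Delta\,\delta n)$. Its gain term is therefore $O(\Delta\,\delta n/T\tau_0)$, whereas the commutator in Eq.~(\ref{kin}) supplies a source $O(\Delta\,\delta n)$.

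(iv) {\it Higher orders in the fluctuations.} Consider the Dyson series for $\mathcal U$, with $\Delta_0$ included in the unperturbed evolution. Each further contraction of two Gaussian modes brings two time integrals. One is limited by $\tau_0$. The other is limited by $\min(\tau_0,1/\vf q)$, up to a logarithm from the average over the direction of $\bq$. The expansion parameter is therefore
\begin{equation}
\tau_0\sum_{q<q_{\rm c}}\langle|\Delta_{\bq}|^2\rangle\min\left(\tau_0,\frac1{\vf q}\right)\lesssim\epsilon\ln(T\tau_0),
\end{equation}
up to that logarithm. It is exponentially small in $1/g$, uniformly in $t$. Since $\partial_t$ acts on one factor of $\langle|\Delta_{\bq}|^2\rangle$ at a time, the same parameter controls the derivative. Non-Gaussian correlations involve only modes with $\ell_0q\lesssim\theta^2$, whose amplitude is $|\Delta|\sim\theta^2T$. They enter in powers of $|\Delta|^2\tau_0^2\sim\epsilon^2$. Thus the fermions respond weakly to the field even where the field is strongly self-interacting.

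(v) {\it Reaction of the flow on the pair field (Aslamazov-Larkin terms).} The sheared distribution changes the pair bubble by
\begin{equation}
\sum_{\bp}\frac{\delta n_{\bp+\bq}+\delta n_{-\bp}}{\omega-\xi_{\bp+\bq}-\xi_{\bp}+i/\tau_0}.
\end{equation}
Here $\delta n$ is smooth on the scale $T$ and proportional to $p_xp_y$. The expression therefore vanishes at $\bq=0$ and starts at order $\ell_0^2q_xq_y$. The same factor appears when the pair field acts back on the fermions. Terms of order $\tau_0^2$ thus carry an extra factor $(\ell_0q)^4$, and are covered by estimate (ii). The stress carried by the pairs themselves gives a viscosity of order $\sum_{\bq}(\ell_0q)^4/(t+\ell_0^2q^2)^3$. Its singular part is $O(\sqrt t/\ell_0^3)$, with $t$ replaced by $\theta^4$ in the critical region. The retained term is larger by $(\ef\tau_0)^2$, and cross terms are suppressed by at least one power of $1/\ef\tau_0$.

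\section{Check of Eq.~(\ref{etaD}) with the $T$-matrix collision integral}
\label{app:C}

For $g^4\theta^2\ll t\ll1$, which includes the peak, the correlation length is shorter than the mean free path. The fluctuations can then be described by ordinary collisions with the amplitude \cite{LV}
\begin{equation}
\Gamma(\bq,\omega)=-\frac{1}{N_0\,(t+\ell_0^2q^2-i\pi\omega/8T)},\qquad
\int d\omega\,|\Gamma|^2=\frac{8T}{N_0^2\,(t+\ell_0^2q^2)} .
\end{equation}
Let $\Phi=X\tau(\xi)$ and $[\Phi]=\Phi_1+\Phi_2-\Phi_3-\Phi_4$. First-order perturbation theory in the additional collision rate gives
\begin{equation}
\delta\eta=-\frac{1}{2T}\sum_{\bp_1,\bp_2,\bp_3}2\pi|\Gamma|^2\,\delta(\xi_1+\xi_2-\xi_3-\xi_4)\,f_1f_2(1-f_3)(1-f_4)\,[\Phi]^2 ,
\end{equation}
where $\bq=\bp_1+\bp_2$ and $\omega=\xi_1+\xi_2$. At small $\bq$ and $\omega$, the initial and final pairs each have the density of states $N_0/2$, and the Fermi factors give $1/16$. Their directions are independent and isotropic, so $[\Phi]=2S\tau_0(X_1-X_3)$ has the mean square $8S^2\tau_0^2\overline{X^2}$. Therefore
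\begin{equation}
\delta\eta=-\pi S^2\tau_0^2\,\overline{X^2}\sum_{\bq}\frac{1}{t+\ell_0^2q^2}.
\end{equation}
This agrees with Eqs.~(\ref{etaD}) and (\ref{sumrule}) for $\langle|\Delta_{\bq}|^2\rangle=T/[N_0(t+\ell_0^2q^2)]$.

\section{Derivation of Eq.~(\ref{bounds})}
\label{app:D}

The lower bound is the first Chapman-Enskog approximation \cite{CC}. The upper bound applies the idea of complementary variational bounds \cite{JSW}. We include both calculations for completeness.

Label the species by $i={\rm a},{\rm d}$, with masses $m$ and $2m$. Let $X_i=p_xp_y/m_i$, and let $w_{ij}$ be the cross section times the relative speed. The cross sections are $\sigma_{\rm aa}=2\pi a_s^2$ (averaged over spin), $\sigma_{\rm ad}=4\pi a_{\rm ad}^2$, and $\sigma_{\rm dd}=8\pi a_{\rm dd}^2$. In this appendix, brackets denote the average over Maxwell distributions and over the outgoing direction. The viscosity is
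\begin{equation}
\eta=\frac1T\sup_\Phi\Bigl\{2\sum_in_i\langle X_i\Phi_i\rangle-\frac14\sum_{ij}n_in_j\langle w_{ij}[\Phi]^2\rangle\Bigr\},
\label{var}
\end{equation}
where $[\Phi]$ is the value of $\Phi_i+\Phi_j$ before a collision minus its value after.

Take $\Phi_i=\tau_iX_i$, and write $\bp_i=m_i\bm V+\bm k$ and $\bp_j=m_j\bm V-\bm k$. Then
\begin{equation}
[\Phi]=(\tau_i-\tau_j)Y_1+\Bigl(\frac{\tau_i}{m_i}+\frac{\tau_j}{m_j}\Bigr)Y_2,
\end{equation}
with $Y_1=V_x(k_y-k_y')+V_y(k_x-k_x')$ and $Y_2=k_xk_y-k_x'k_y'$. At fixed $k$, the averages of $Y_1^2$, $Y_2^2$, and $Y_1Y_2$ are $4Tk^2/[3(m_i+m_j)]$, $2k^4/15$, and 0. Define $M_i=m_i/(m_i+m_j)$ and $\langle w\rangle_b=\int_0^\infty dy\,y^{b-1}e^{-y}w/\Gamma(b)$, where $yT$ is the collision energy. We obtain
\begin{equation}
\langle w[\Phi]^2\rangle=T^2\left\{4M_iM_j(\tau_i-\tau_j)^2\langle w\rangle_{5/2}+2(M_j\tau_i+M_i\tau_j)^2\langle w\rangle_{7/2}\right\}.
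\label{quad}
\end{equation}
Since $w\propto y^{1/2}$, the ratio $\kappa=\langle w\rangle_{5/2}/\langle w\rangle_{7/2}$ is $5/6$. The values of $\langle w\rangle_{7/2}$ for aa, ad, and dd collisions are $2T/\eta_0$ times $1$, $9A/2$, and $B$. The functional in Eq.~(\ref{var}) becomes
\begin{equation}
2T(n_{\rm a}\tau_{\rm a}+n_{\rm d}\tau_{\rm d})-\frac{T^2}{\eta_0}\Bigl\{n_{\rm a}^2\tau_{\rm a}^2+Bn_{\rm d}^2\tau_{\rm d}^2
+An_{\rm a}n_{\rm d}\bigl[4\kappa(\tau_{\rm a}-\tau_{\rm d})^2+(2\tau_{\rm a}+\tau_{\rm d})^2\bigr]\Bigr\}.
\label{trial}
\end{equation}
Its maximum is $\eta_0F_\kappa(r)$, which proves the lower bound.

For the upper bound, suppose that functions $J_{ij}$ of the collision variables satisfy
\begin{equation}
\frac14\sum_{ij}n_in_j\langle J_{ij}[\Phi]\rangle=\sum_in_i\langle X_i\Phi_i\rangle\quad\text{for all }\Phi .
\label{constraint}
\end{equation}
The inequality $2J[\Phi]-w[\Phi]^2\le J^2/w$ then gives $\eta\le(4T)^{-1}\sum_{ij}n_in_j\langle J_{ij}^2/w_{ij}\rangle$. We choose
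\begin{equation}
J_{ij}=\frac{\tau_i-\tau_j}{\langle w_{ij}^{-1}\rangle_{5/2}}\,Y_1+\frac{\tau_i/m_i+\tau_j/m_j}{\langle w_{ij}^{-1}\rangle_{7/2}}\,Y_2 .
\end{equation}
By the symmetries of a collision, the left side of Eq.~(\ref{constraint}) equals $\sum_{ij}n_in_j\langle J_{ij}\Phi_i\rangle$. At fixed $\bp_i$, the averages of $Y_1$ and $Y_2$ are multiples of $X_i$. It therefore suffices to impose Eq.~(\ref{constraint}) for $\Phi=X_{\rm a}$ and $\Phi=X_{\rm d}$.

These two conditions are the stationarity equations of the trial functional, with $\langle w\rangle_b$ replaced by $1/\langle w^{-1}\rangle_b$ in Eq.~(\ref{quad}). The same replacement turns Eq.~(\ref{quad}) into $\langle J^2/w\rangle$, so the upper bound is the maximum of the modified functional. The replacement changes $\kappa$ to $4/5$, and it divides each $\langle w\rangle_{7/2}$ by $\Gamma(4)\Gamma(3)/\Gamma(7/2)^2=256/75\pi$. The maximum is thus $(256/75\pi)\,\eta_0F_{4/5}(r)$, as stated.

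\end{document}
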